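# Integral cohomology of torus fixed point components in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nienhaus proved that the fixed point components of an isometric $T^4$-action on a closed, orientable, positively curved manifold are rational cohomology spheres or projective spaces. In even dimensions we refine this integrally. The spherical components are homeomorphic to spheres, and the others have the $\mathbb Z[\frac12]$-cohomology of $\mathbb{CP}^k$ or $\mathbb{HP}^k$. A component of complex type is homotopy equivalent to $\mathbb{CP}^k$ unless $k\equiv3 \bmod 4$ and its cohomology has 2-torsion. The same holds for $T^3$-actions whose weights satisfy no short relation, which for these actions answers a question of Nienhaus and Wulle. The main new tool is a map from a complex projective space to the fixed point component whose degree is a power of two.

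## 1. Introduction

Hopf asked whether closed even-dimensional manifolds of positive sectional curvature have positive Euler characteristic. In the presence of an isometric torus action, this is a question about the fixed point set. Building on Wilking [Wi] and Kennard [Ke], Kennard, Wiemeler and Wilking [KWW] computed the rational cohomology of the fixed point components of a $T^5$-action. Nienhaus lowered the rank.

**Theorem** ([Ni, Theorem A]). *Every fixed point component of an effective isometric $T^4$-action on a closed, orientable, positively curved manifold has the rational cohomology ring of $S^f$, $\mathbb{CP}^k$ or $\mathbb{HP}^k$.*

Nienhaus and Wulle [NW] recently reached $T^3$, at the cost of adding $S^2\times\mathbb{HP}^k$ to the list, and asked whether this case occurs. There is no such theorem for $T^2$, since $SU(3)/T^2$ is a fixed point component in $F_4/Spin(8)$. Counterexamples to Hopf's conjecture have been announced without symmetry [GFL] and with circle symmetry [Wu].

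These classifications are rational, apart from the treatment of even-dimensional spheres in [KWW, Section 3.3]. We improve the coefficients.

**Theorem A.** *Let $M$ be a closed, connected, orientable, even-dimensional manifold of positive sectional curvature with an effective isometric $T^4$-action, and let $F$ be a fixed point component. Then $F$ is a point, or is homeomorphic to a sphere, or has the $\mathbb Z[\frac12]$-cohomology ring of $\mathbb{CP}^k$ or $\mathbb{HP}^k$ with $k\ge2$. Moreover:*

1. *In the complex case, $F$ is homotopy equivalent to $\mathbb{CP}^k$ if $k\not\equiv3\bmod4$, and also if $H^*(F;\mathbb Z)$ has no 2-torsion.*
2. *In the quaternionic case, $F$ has the integral cohomology ring of $\mathbb{HP}^k$ if $k$ is even.*

For most isotropy representations, rank three suffices. Weights are always understood up to sign.

**Theorem B.** *The conclusions of Theorem A hold for a fixed point component $F$ of an effective isometric $T^3$-action, provided no signed sum of three or four pairwise linearly independent weights at $F$ vanishes. In particular, such an $F$ is not a rational $S^2\times\mathbb{HP}^k$ with $k\geq1$.*

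Both hypotheses imply that $F$ is *split* in the sense of Definition 2.2. Both theorems are deduced from the following result, in which $\mathcal O(j)$ denotes the usual line bundles on complex projective space.

**Theorem C.** *Let $F^f$ be a split fixed point component which is neither a point nor homeomorphic to a sphere. Then $H^*(F;\mathbb Q)=\mathbb Q[u]/(u^{k+1})$ with $\deg u=2d\in\{2,4\}$. There is a map $g:\mathbb{CP}^{f/2}\to F$ whose degree is, up to sign, a power of two, and such that stably*
$$g^*TF\cong d(k+1)\,\mathcal O(1)-(d-1)\,\mathcal O(2).$$

The optimal statement would be an integral classification for all $T^3$-actions, and we do not reach it. We cannot treat all weight systems in rank three, for instance the roots of $A_3$. Nor can we settle the prime two in the cases left out of Theorem A.

Several ingredients are borrowed. Passing to fixed point sets of finite isotropy groups is the method of [KWW], and the reduction for $T^4$ is from [Ni]. Our rational input is from [NW], as is the idea of extending classes from $F$ and evaluating them at another fixed point. The weight computations follow Hsiang and Su [HS] and [KWW, Section 4]. The use of index theory for circle actions on cohomology projective spaces goes back to Petrie [Pe], and Lemma 4.1 has a Hamiltonian relative in [LT].

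### 1.1. Structure

Section 2 reduces the problem to a $T^2$-action and deals with spheres. Section 3 shows that curvature forces the relevant weights of this action to be those of a linear action. We prove Theorem C in Section 4, and Theorems A and B in Section 5.

## 2. Split fixed point components

Throughout, $M$ is closed, connected, orientable, even-dimensional and positively curved, and a torus $T$ acts isometrically. Coefficients are rational unless specified.

### 2.1. Tools

Each fixed point component of a closed subgroup of $T$ is totally geodesic, $T$-invariant, even-dimensional and orientable [KWW, Theorem 1.8]. By the theorems of Synge and Berger, it is simply connected and contains a fixed point of $T$.

For a component $V$ of $M^T$ and characters $\chi_i$, let $M_V(\chi_1,\dots,\chi_r)$ be the fixed point component of $\bigcap\ker\chi_i$ containing $V$. Its weights at a fixed point are those weights of $M$ which lie in the lattice spanned by the $\chi_i$.

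**Theorem** ([Fr], [Wi, Theorem 2.1]). *Let $N_1,N_2$ be closed totally geodesic submanifolds of a closed positively curved $n$-manifold, with codimensions $k_1\le k_2$ and $k_1+k_2\le n$. Then they intersect (Frankel's theorem), and $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected (Connectedness Lemma).*

**Periodicity Lemma** ([Wi, Lemma 2.2]). *Let $X\subset N$ be a $(\dim X)$-connected inclusion of closed orientable manifolds of codimension $c$. Then multiplication by some $e\in H^c(N)$ gives maps $H^i(N)\to H^{i+c}(N)$ which are surjective for $0\le i<\dim X$ and injective for $0<i\le\dim X$.*

**Two-Line Theorem** ([NW, Theorem E], in even dimensions). *Let $T^2$ act effectively and isometrically on a closed, orientable, even-dimensional, positively curved manifold. If the weights at a fixed point component lie on two lines, then this component has the rational cohomology ring of a sphere, $\mathbb{CP}^j$, $\mathbb{HP}^j$ or $S^2\times\mathbb{HP}^j$.*

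We also use the localization theorem and the formula $\int_Z\psi=\sum_V\int_V\psi|_V/e(V,Z)$ of [AB]. Here $V$ runs over the fixed point components, and $e(V,Z)$ is the equivariant Euler class of the normal bundle. The left side vanishes if $\deg\psi<\dim Z$. The *value* of an equivariant class at $V$ is its restriction to a point of $V$.

**Lemma 2.1.** *Let a circle act on a closed oriented manifold $Z$. Let $V$ be a fixed point component such that every class in $H^*(V)\subset H^*(V)[t]$ extends equivariantly to $Z$. If $\psi$ has degree $\operatorname{codim}V$ and vanishes on the other fixed point components, then $\psi|_V$ is a rational multiple of $e(V,Z)$.*

*Proof.* Write $\psi|_V/e(V,Z)=\sum\psi_it^{-i}$ with $\psi_i\in H^{2i}(V)$. Let $i>0$ and $v\in H^{\dim V-2i}(V)$. Integrating the product of $\psi$ with an extension of $v$ gives $\int_Vv\psi_i=0$. Hence $\psi_i=0$ by Poincaré duality. ∎

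### 2.2. Reduction to a 2-torus

**Definition 2.2.** A component $F$ of $M^T$ is *split* if there are linearly independent weights $\alpha,\beta,\gamma$ at $F$ such that

- the only other weight at $F$ in the lattice they span, if any, is $\beta+\gamma$, and
- $\alpha$ has minimal multiplicity among these weights.

**Lemma 2.3.** *Under the hypotheses of Theorem A or Theorem B, $F$ is split.*

*Proof.* For $T^4$ we use [Ni, Lemma 3.2]. It provides a quotient $T^3=T^4/H$ which acts on the fixed point set of $H$ without nontrivial finite isotropy groups near a point of $F$. The isotropy representation splits as $S^1\times T^2$, and the weight $\alpha$ of the first factor has minimal multiplicity. The isotropy condition means that any two independent weights of the second factor form a lattice basis. After a choice of signs, these weights are therefore $\beta,\gamma$ and possibly $\beta+\gamma$.

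For $T^3$, choose three weights whose determinant has maximal absolute value. By Cramer's rule, any weight in the lattice they span has coefficients in $\{0,\pm1\}$. By hypothesis only one coefficient is nonzero. Now order the three weights by multiplicity. ∎

From now on $F$ is split, of dimension $f$. If $f\le2$, it is a point or $S^2$, so we assume $f\ge4$. Let $a\le b$ be the multiplicities of $\alpha,\beta$, and put
$$Y=M_F(\alpha),\qquad X=M_F(\beta),\qquad N=M_F(\alpha,\beta).$$
Their dimensions are $f+2a$, $f+2b$ and $f+2a+2b$.

**Lemma 2.4.** *We have $X\cap Y=F$, and $F\to Y$ is $f$-connected. Either $N$ is a rational sphere, or its cohomology ring is one of*
$$\mathbb Q[u]/(u^{h+1})\quad(\deg u\in\{2,4\}),\qquad \mathbb Q[u,x]/(u^{h+1},x^2)\quad(\deg u=4,\ \deg x=2).$$

*Proof.* The first claim is the Connectedness Lemma in $N$. Apply that lemma also to $M_F(\beta,\gamma)$ and $N$ inside $Q=M_F(\alpha,\beta,\gamma)$. It shows that $X\to N$ is $(\dim X)$-connected.

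Moreover, $X$ is a fixed point component of a 2-torus acting on $Q$ with weights $\alpha,\gamma$ modulo $\beta$, so the Two-Line Theorem applies to $X$. Note that $\dim X\ge2a+4$. If $X$ is a rational sphere, then so is $N$, by duality.

Otherwise the generators $u$, or $u$ and $x$, of $H^*(X)$ extend to $N$, and $x^2=0$ there. The class $e\in H^{2a}(N)\cong H^{2a}(X)$ of the Periodicity Lemma annihilates neither generator, so it is a nonzero multiple of a power of $u$. Periodicity now gives the stated rings. ∎

We replace $T$ by its quotient with character lattice $\mathbb Z\alpha\oplus\mathbb Z\beta$, which acts on $N$. A *vertex* is a component of $N^T$. On $Y$ we also use the circle $S=\ker\beta$, and write $t=\alpha|_S$. By Lemma 2.4,
$$F\times BS\longrightarrow Y\times_SES\quad\text{is $f$-connected.}\tag{2.1}$$
Thus $H^i_S(Y)\to H^i_S(F)$ is bijective for $i<f$ and injective for $i=f$, with any coefficients.

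The next lemma is analogous to [KWW, Section 3.3].

**Lemma 2.5.** *If $N$ is a rational sphere, then $F$ is homeomorphic to $S^f$.*

*Proof.* The set $N^T$ is a rational sphere, so it equals $F$. Each fixed point component in $Y$ of a nontrivial subgroup of $S$ contains a vertex. Since the weights at $F$ are $\pm t$, it equals $F$. So $S$ acts freely on $Y\setminus F$.

Suppose $H^i(F;\mathbb Z_p)\ne0$ for a prime $p$ and some $0<i<f$. Then the top class $[F]$ is a product of classes of lower degree. By (2.1) it extends to a class $\omega\in H_S^f(Y;\mathbb Z_p)$.

Let $\tau$ be the equivariant Poincaré dual in $Y$ of a point of $F$. With compatible orientations, $\tau-t^a\omega$ vanishes on $F$. It is therefore annihilated by a power of $t$, because $H_S^*(Y,F;\mathbb Z_p)=H^*(Y/S,F;\mathbb Z_p)$ vanishes in high degrees. But $\int_Y(\tau-t^a\omega)=1$ in $\mathbb Z_p[t]$, a contradiction.

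Hence $F$ is a simply connected integral homology sphere, and the theorems of Smale and Freedman apply. ∎

## 3. The weights of a split action

We assume from now on that $N$ is not a rational sphere, and write $\deg u=2d$. Our aim is to determine the weights at a second vertex exactly, rather than up to rational multiples.

### 3.1. Equivariant cohomology

Let $R=\mathbb Q[\alpha,\beta]$, with fraction field $K$. Since $N$ has no odd cohomology, $H_T^*(N)$ is free over $R$. It is generated by lifts of $u$ and $x$, which we choose with value zero at $F$.

The idempotents of the localized cohomology ring of a circle action are polynomials in these generators. This gives the following criterion.

> $(*)$ Two vertices lie in the same fixed point component of a circle in $T$ if and only if the values of $u$ and $x$ at the two vertices agree on that circle.

If $x$ is present, then $x^2=\ell x$ for a linear form $\ell$. Restricting to $H^*_S(X)=H^*(X)[t]$ shows that $\ell\in\mathbb Q\beta$. After rescaling $x$ there are three cases, for which we fix the following notation.

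| Case | Relation | $\xi$ | $\varepsilon$ | $\delta$ |
|---|---|---|---|---|
| I | no generator $x$ (set $x=0$) | $1$ | 0 | 0 |
| II | $x^2=\beta x$ | $\beta-x$ | 1 | 0 |
| III | $x^2=0$ | $x$ | 0 | 2 |

In each case $x\xi=0$. Let $\mathcal V$ be the set of vertices at which $x$ has value zero. By $(*)$ it contains all vertices in $Y$. In Case II, $x|_V=0$ and $\xi|_V=\beta$ for $V\in\mathcal V$.

For $V\in\mathcal V$, let $u_V$ be the value of $u$, let $e_V$ be the product of the weights of $N$ at $V$, and let $\kappa_V=\dim_K(H^*(V)\otimes K)/(x)$.

**Lemma 3.1.** *The values $u_V$, $V\in\mathcal V$, are distinct. There are $0\neq I\in\mathbb Q$ and $0\ne\rho_V\in R$ such that*
$$\xi(u-u_V)^{\kappa_V-1}|_V=\rho_V[V],\qquad I\,e_V=\pm\rho_V\prod_{V'\in\mathcal V\setminus\{V\}}(u_V-u_{V'})^{\kappa_{V'}}.\tag{3.1}$$
*Furthermore,*
$$2(\kappa_V-1)+\delta\le\dim V\le2d(\kappa_V-1)+\delta.\tag{3.2}$$

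*Proof.* We have $H_T^*(N)/(x)=R[u]/(\varphi)$ with $\varphi$ monic of degree $h+1$. By localization, $K[u]/(\varphi)$ is the product of the local rings $(H^*(V)\otimes K)/(x)$ for $V\in\mathcal V$. Hence $\varphi=\prod(u-u_V)^{\kappa_V}$ with distinct $u_V$.

The class $\xi\cdot\varphi(u)/(u-u_V)$ has degree $\dim N$, and its integral is $I=\int_N\xi u^h\ne0$. It is annihilated by $x$ and by $u-u_V$. So it vanishes on all other vertices, and on $V$ it lies in the socle $K\cdot[V]$. The localization formula now gives (3.1).

The upper bound in (3.2) follows by comparing degrees. The lower bound holds because each factor $u-u_V$, and in Case III also $\xi$, restricts to $H^{\ge2}(V)\otimes R$. ∎

Put $k=\kappa_F-1$. Since $e_F=\pm\alpha^a\beta^b$, formula (3.1) shows that $u_V$ is a monomial for $V\neq F$. If $\alpha$ divides it, then $V\subset Y$ by $(*)$. If $\beta$ divides it, then $V\subset X$. As $X\cap Y=F$, the set $\mathcal V\setminus\{F\}$ is the disjoint union of

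- a set $\mathcal V_Y$ of vertices in $Y$, with $u_V\in\mathbb Q\alpha^d$, and
- a set $\mathcal V_X$ of vertices in $X$, with $u_V\in\mathbb Q\beta^d$.

The same formula gives $d\sum_{\mathcal V_Y}\kappa_V\le a$.

**Lemma 3.2.** *We have $f=2dk+\delta$. Consequently*
$$d\sum_{V\in\mathcal V_Y}\kappa_V=a,\qquad d\sum_{V\in\mathcal V_X}\kappa_V=b-\varepsilon,\tag{3.3}$$
*and both $\mathcal V_Y$ and $\mathcal V_X$ are nonempty.*

*Proof.* For $d=1$ the first claim is (3.2). Let $d=2$, and apply the Two-Line Theorem to $F$. In Case III, $x|_F$ is nonzero with square zero, so $F$ is a rational $S^2\times\mathbb{HP}^k$, as required. In the other cases $H^*(F)$ has a single generator. By (3.2) it only remains to exclude that $F$ is a rational $\mathbb{CP}^k$ with $k\ge2$.

Suppose it is, and extend a generator of $H^2(F)$ to $z\in H^2_S(Y)$. By (2.1), $u|_Y$ is a polynomial in $z$ and $t$. Hence the values $z_V$ for $V\in\mathcal V_Y$ are nonzero. The class
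$$z^k\prod_{V\in\mathcal V_Y}(z-z_V)^{1+\dim V/2}$$
then has nonzero integral over $Y$, since only $F$ contributes. By (3.2) its degree is at most $2k+\sum(4\kappa_V-2)<2k+2a=\dim Y$, a contradiction.

It follows that $\rho_F$ is a constant multiple of $\beta^\varepsilon$, and (3.1) at $F$ gives (3.3). Finally, $b-\varepsilon>0$ because $b\ge a\ge d$. ∎

### 3.2. Rigidity of the weights

The circle $\ker\alpha$ acts with weight one on the normal bundle of $Y$. So at a vertex in $Y$, the $b$ weights normal to $Y$ have the form $\beta+j\alpha$ with $j\in\mathbb Z$, and all other weights are multiples of $\alpha$. The symmetric statement holds for $X$.

Let $c\alpha^d$ and $c'\beta^d$ be values of $u$ on $\mathcal V_Y$ and $\mathcal V_X$. By (3.1), $c\alpha^d-c'\beta^d$ divides the product of the weights at both vertices. Hence $c/c'$ and $c'/c$ are both $d$-th powers of integers. After rescaling $u$ and possibly changing the sign of $\beta$, we obtain:

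- There are $C\in\mathcal V_Y$ and $C'\in\mathcal V_X$ with $u_C=\alpha^d$ and $u_{C'}=\beta^d$.
- If $d=2$, then $\mathcal V=\{F,C,C'\}$.
- If $d=1$, there may in addition be vertices $\bar C,\bar C'$ with values $-\alpha,-\beta$.

Write $\kappa,\kappa',\bar\kappa,\bar\kappa'$ for the numbers $\kappa_V$ of these four vertices, with value zero for an absent vertex. By (3.3), the factors in (3.1) account for all normal weights. With multiplicities written as exponents, they are:

| | normal to $Y$ at $C$ | normal to $X$ at $C'$ |
|---|---|---|
| $d=1$ | $(\beta-\alpha)^{\kappa'},\ (\beta+\alpha)^{\bar\kappa'}$ | $(\beta-\alpha)^{\kappa},\ (\beta+\alpha)^{\bar\kappa}$ |
| $d=2$ | $(\beta-\alpha)^{\kappa'},\ (\beta+\alpha)^{\kappa'},\ \beta^\varepsilon$ | $(\beta-\alpha)^{\kappa},\ (\beta+\alpha)^{\kappa}$ |

At $\bar C$, the two multiplicities listed for $C$ are interchanged.

**Lemma 3.3.** *Case III does not occur, and $H^*(F)=\mathbb Q[u]/(u^{k+1})$. The manifold $L=M_C(\beta-\alpha)$ is a rational $\mathbb{CP}^{\kappa+\kappa'-1}$. Its vertices are $C$ and $C'$, of dimensions $2\kappa-2$ and $2\kappa'-2$.*

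*Proof.* By $(*)$ the vertices in $L$ are $C$ and $C'$. The table gives
$$\dim L=\dim C+2\kappa'=\dim C'+2\kappa.$$
Frankel's theorem in $L$ yields $\dim C<2\kappa$. By (3.2) this forces $\delta=0$ and $\dim C=2\kappa-2$. The ring of $F$ now follows from Lemma 3.2.

Localize for the circle $\ker(\beta-\alpha)$. This gives
$$H^*(L)\otimes\mathbb Q(\alpha)=\mathbb Q(\alpha)[u]/(u-\alpha^d)^{\kappa+\kappa'}.$$
Since $\dim L=2(\kappa+\kappa'-1)$, the $H^2(L)$-component of $u$ has nonzero top power. As $\dim H^*(L)=\kappa+\kappa'$, this component generates $H^*(L)$. ∎

**Lemma 3.4.** *All weights of $Y$ at $C$ equal $\alpha$ or $2\alpha$, and $D=M_C(2\alpha)$ has dimension $2a-2d$. Thus $\alpha$ has multiplicity $d(k+1)$, and $2\alpha$ has multiplicity $a-\kappa-d+1$.*

*Proof.* For $q\ge2$ put
$$D_q=M_C(q\alpha),\qquad D_q'=M_{C'}(q\beta),\qquad W_q=M_C(q\alpha,\beta-\alpha).$$
Then $W_q$ contains $L$, $D_q$ and $D'_q$. Since $M_F(q\alpha)=F$, we have $D_q\subset Y\setminus F$. So $D_q$ is disjoint from $D_q'\subset X$.

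If $q\ge3$, the table gives
$$\dim W_q=\dim D_q+2\kappa'=\dim D_q'+2\kappa.$$
Frankel's theorem in $W_q$ yields $\dim D_q<2\kappa$, so $D_q=C$. This proves the first claim.

The class $(u-\alpha^d)^{\kappa-1}(u+\alpha^d)^{\bar\kappa}$ has degree $2a-2d$. Its integral over $D$ is nonzero, because only $C$ contributes. Hence $\dim D\le2a-2d$. It remains to prove the reverse inequality.

Let $d=1$. If $\bar\kappa=0$, then $\dim C=2a-2$ and we are done. Otherwise $\bar C\subset M_{C'}(\beta+\alpha)\subset W_2$ by $(*)$. So $W_2$ contains the disjoint submanifolds $L$ and $M_{\bar C}(\beta-\alpha)$, whose dimensions add up to $2a+2b-4$. Since $\dim W_2=\dim D+2b$, Frankel's theorem gives $\dim D\ge2a-2$.

Let $d=2$. The submanifolds $L$ and $M_C(\beta+\alpha)$ of $W_2$ have equal dimension, and their intersection $C\sqcup C'$ is disconnected. The Connectedness Lemma therefore implies
$$4(\kappa+\kappa'-1)\le\dim W_2=\dim D+4\kappa'.$$
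Thus $\dim D\ge4\kappa-4=2a-4$. ∎

Put $\theta=\beta-\alpha$. Let $\hat y$ be the equivariant degree two class on $L$ with value $0$ at $C$ and $\theta$ at $C'$. Then $y=\hat y|_C$ generates $H^*(C)$.

**Lemma 3.5.** *We have $u|_C=(\alpha+y)^d$ and $\int_Fu^k=\pm\int_Cy^{\kappa-1}$.*

*Proof.* The first claim is clear if $d=1$ or $\kappa=1$. Otherwise write $u|_L=\alpha^2+\ell'\hat y+\lambda\hat y^2$, with $\ell'$ a linear form and $\lambda\in\mathbb Q$. The circle $\ker\alpha$ acts trivially on $Y$, and $H^2(Y)=H^2(F)=0$. So $u|_C$ has no term in $\beta H^2(C)$, that is, $\ell'\in\mathbb Q\alpha$. The value at $C'$ is $(\alpha+\theta)^2$, whence $\ell'=2\alpha$ and $\lambda=1$.

It follows that
$$\rho_F=\beta^\varepsilon\int_Fu^k,\qquad \rho_C=\beta^\varepsilon(d\,\alpha^{d-1})^{\kappa-1}\int_Cy^{\kappa-1}.$$
We know $e_C$ from the table and Lemma 3.4. Substituting into (3.1) at $F$ and at $C$ shows that both integrals equal $\pm I$. ∎

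## 4. A map from complex projective space

In this section we prove Theorem C. We call a rational class *integral* if it lies in the image of integral cohomology.

**Lemma 4.1.** $\int_Cy^{\kappa-1}\in\mathbb Z[\frac12]$.

*Proof.* We work with the circle $T/\ker\theta$ acting on $L$. The integrals $\int_C\hat y^{\kappa-1}$ and $\int_{C'}(\theta-\hat y)^{\kappa'-1}$ both equal $\pm\int_L\hat y^{\kappa+\kappa'-1}$. To see this, apply the localization formula to $\hat y^{\kappa-1}(\theta-\hat y)^{\kappa'}$ and to $\hat y^{\kappa}(\theta-\hat y)^{\kappa'-1}$. So the claim is symmetric in $C$ and $C'$. Given an odd prime $p$, we may thus assume $\kappa/\kappa'\in\mathbb Z_{(p)}$.

By Lemma 2.1, $e(C,L)=(\theta-y)^{\kappa'}$. Hence the normal bundle of $C$ in $L$ has total Chern class $(1-y)^{\kappa'}$, and $\kappa'y$ is integral.

Next we compute the Pontryagin classes of $C$. Let $s_j$ be the $j$-th power sum of the Pontryagin roots, and write $s_j(TC)=\lambda_jy^{2j}$ for $0<2j<\kappa$. In these degrees equivariant restriction from $L$ to $C$ is injective, so
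$$s_j(TL)=\lambda_j\hat y^{2j}+\kappa'(\theta-\hat y)^{2j}.$$
Taking values at $C'$ gives $\lambda_j=\kappa$. Thus $p(C)=(1+y^2)^\kappa$.

By [BH, §25], $\int e^{c/2}\hat A\in\mathbb Z[\frac12]$ for every integral degree two class $c$ on a closed oriented manifold. So the rational polynomial
$$A(r)=\int_Ce^{r\kappa'y/2}\hat A(C)$$
maps $\mathbb Z$ into $\mathbb Z_{(p)}$. By $p$-adic continuity it also maps $\mathbb Z_{(p)}$ into $\mathbb Z_{(p)}$. Finally,
$$A(\kappa/\kappa')=\int_C\Big(\frac{y}{1-e^{-y}}\Big)^{\kappa}=\int_Cy^{\kappa-1},$$
because the Todd genus of $\mathbb{CP}^{\kappa-1}$ is one. ∎

*Proof of Theorem C.* By Lemma 2.5 we are in the situation of Section 3, and Lemma 3.3 gives the rational cohomology of $F$. Choose a point $c\in C$ and consider
$$\mathbb{CP}^{f/2}\subset BS=\{c\}\times_SES\subset Y\times_SES.$$
By (2.1), this map is homotopic to a map $(g,\iota)$ into $F\times BS$, where $\iota$ is the inclusion. Since $u$ has value $t^d$ at $c$, we have $g^*u=t^d$. Therefore $m=|\deg g|$ is a positive integer, and by Lemma 3.5
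$$\frac1m=\Big|\int_Fu^k\Big|=\Big|\int_Cy^{\kappa-1}\Big|.\tag{4.1}$$
By Lemma 4.1, $m$ is a power of two.

Let $\nu$ be the normal bundle of $F$ in $Y$, with the complex structure of weight one. By Lemma 2.1,
$$e(F,Y)=(t^d-u)^\kappa(t^d+u)^{\bar\kappa}.$$
Complex bundles over $\mathbb{CP}^{f/2}$ are stably determined by their Chern classes, so $g^*\nu$ is stably $\kappa\,\mathcal O(-1)+(a-\kappa)\mathcal O(1)$. The pullback of $TY\times_SES$ along $(g,\iota)$ is
$$g^*TF\oplus\big(g^*\nu\otimes\mathcal O(1)\big),$$
which is stably $g^*TF+(a-\kappa)\mathcal O(2)$.

Computed at $c$ by means of Lemma 3.4, the same real bundle is stably
$$d(k+1)\mathcal O(1)+(a-\kappa-d+1)\mathcal O(2).$$
Comparing the two expressions completes the proof. ∎

## 5. The prime two

We keep the notation above. The goal of this section is to show that $m=1$ in the cases listed in Theorem A.

**Lemma 5.1.** *If $k$ is even, then $m=1$.*

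*Proof.* By Theorem C, $p(F)$ equals $(1+u^2)^{k+1}$ if $d=1$, and $(1+u)^{2k+2}(1+4u)^{-1}$ if $d=2$. These are the formulas for $\mathbb{CP}^k$ and $\mathbb{HP}^k$. The signature theorem gives $\pm1=\operatorname{sign}(F)=\int_Fu^k$. ∎

For the next two results let $d=1$.

**Lemma 5.2.** *If $r>0$ and $(1+y)^r\in H^*(C)$ comes from $\mathbb Z_{(2)}$-cohomology, then $m$ divides $r$. In particular, $m$ divides $k+1$.*

*Proof.* Let $2^j$ be the largest power of two dividing $r$. The coefficient $\binom r{2^j}$ is odd, and for $0\le i<2^j$ the coefficient $\binom ri$ is not divisible by $2^{j+1}$. So $y^{2^j}$ and $2^jy^i$ are 2-locally integral, and hence so is $2^jy^{\kappa-1}$. By (4.1), $m$ divides $2^j$.

By Lemma 2.1,
$$e(C,Y)=\pm(t+y)^{k+1}(2t+y)^{\bar\kappa},\qquad e(C,D)=\pm(2t+y)^{\bar\kappa}.$$
So the weight one part of the normal bundle of $C$ in $Y$ has total Chern class $(1+y)^{k+1}$, and we may take $r=k+1$. ∎

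**Proposition 5.3.** *We have $m\ne2$. If $H^*(F;\mathbb Z)$ is torsion-free, then $m=1$.*

*Proof.* Suppose that $m=2$, or that $m>1$ and $H^*(F;\mathbb Z)$ is torsion-free. In both cases
$$H^{m-1}(F;\mathbb Z_2)=0.\tag{5.1}$$
By Lemma 5.2, $k\ge3$ is odd and $m\le k+1$.

We first construct a transfer. Theorem C gives a stable isomorphism $g^*TF\cong T\mathbb{CP}^k$. So for large $n$, an embedding $\mathbb{CP}^k\to F\times\mathbb R^n$ over a smooth representative of $g$ has trivial normal bundle. Its Pontryagin–Thom collapse is a stable map $F_+\to\mathbb{CP}^k_+$.

The induced transfers $g_!$ commute with the Chern character, with complexification, and with pullback to smooth fibre bundles over $F$. Choose the trivialization so that $g_!g^*=m$ in cohomology. Then
$$E=g_!\mathcal O(1)\in K(F)\quad\text{satisfies}\quad\operatorname{ch}E=me^u.$$

Next we show that $2u$ is integral. Let $wu$, with $w>0$, generate the integral classes of degree two. Pulling back by $g$ shows that $w$ is an integer. It divides $m$ because $c_1(E)=mu$, and $w\ne1$ by (4.1). So $w=2$ if $m=2$.

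In the torsion-free case $F$ is $\mathrm{spin}^c$. Since $w$ divides $k+1$, it has a $\mathrm{spin}^c$ structure with characteristic class $(k+1+2j)u$, where $j\in\{0,w/2\}$. The class $\Lambda=\sum_{i=0}^m(-1)^i\lambda^i\bar E$ has Chern character $(1-e^{-u})^m$. By the $\mathrm{spin}^c$ integrality theorem [AH], the index with coefficients in $\Lambda^{(k+1)/m-1}$ is an integer. It equals
$$\int_Fu^{k+1-m}e^{ju}\Big(\frac u{1-e^{-u}}\Big)^m=\pm\frac1m\binom{m-1+j}{j}.$$
This excludes $j=0$. For $j=w/2$ it equals $\pm\frac1j\binom{m-1+j}{j-1}$, and this binomial coefficient is odd. Hence $j=1$ and $w=2$.

Let $\pi:P\to F$ be a circle bundle whose rational Euler class is $2u$. Its pullback under $g$ is $\mathbb{RP}^{2k+1}\to\mathbb{CP}^k$, so we obtain a map $\tilde g:\mathbb{RP}^{2k+1}\to P$. Let $\sigma$ be the tautological real line bundle, and put
$$G=\tilde g_!\sigma\in KO(P).$$
The bundle $\sigma\otimes\mathbb C$ is the pullback of $\mathcal O(1)$, so $G\otimes\mathbb C=\pi^*E$. Comparing Chern characters gives $g^*E=m\mathcal O(1)$. Therefore
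$$\tilde g^*G\otimes\mathbb C=m\,\sigma\otimes\mathbb C.$$

By [Ad, §7], $\widetilde{KO}(\mathbb{RP}^{2k+1})$ is generated by $\sigma-1$, whose complexification has order $2^k$. So $\tilde g^*G$ is stably $m'\sigma$ with $m'\equiv m\bmod2^k$. Since $m$ is a power of two and $m\le k+1<2^k$, the Stiefel–Whitney class $w_m(\tilde g^*G)$ is nonzero.

By (5.1) and the Gysin sequence, $w_m(G)=\pi^*v$ for some $v\in H^m(F;\mathbb Z_2)$. Then $g^*v\neq0$, so
$$g^*v=t^{m/2}.$$

If $m=2$, then $g^*(v^k)\ne0$, so $\deg g$ is odd, a contradiction.

In the torsion-free case, $v$ is the reduction of an integral class $ru^{m/2}$ with $r$ odd. Since $m<f$, this class extends to $H^m_S(Y;\mathbb Z)$ by (2.1). Its restriction to $C$ is rationally $r(t+y)^{m/2}$. Lemma 5.2 now implies that $m$ divides $m/2$, again a contradiction. ∎

*Proof of Theorems A and B.* By Lemma 2.3, $F$ is split. Suppose it is neither a point nor homeomorphic to a sphere, and let $g$ be the map of Theorem C. We have $k\ge2$, since a simply connected rational homology 4-sphere is homeomorphic to $S^4$.

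By Poincaré duality, $g^*$ embeds $H^*(F;\mathbb Z[\frac1m])$ as a direct summand of $H^*(\mathbb{CP}^{f/2};\mathbb Z[\frac1m])$. Its rational span is the subring generated by $t^d$. Hence
$$H^*(F;\mathbb Z[\tfrac1m])=\mathbb Z[\tfrac1m][u]/(u^{k+1}).$$
As $m$ is a power of two, this proves the claim with coefficients in $\mathbb Z[\frac12]$. Together with Lemma 5.1, it also proves (2).

Finally let $d=1$. If $k\not\equiv3\bmod4$, then $m\le2$ by Lemma 5.2. If $H^*(F;\mathbb Z)$ has no 2-torsion, then it is torsion-free by the above. In both cases Proposition 5.3 gives $m=1$. Then $g$ is an integral cohomology isomorphism between simply connected manifolds, hence a homotopy equivalence. ∎
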